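\documentclass[11pt]{article}
\usepackage{amssymb, amsmath}
\title{A Short Proof of the Existence of Extremal Functions for Perturbed
Moser-Trudinger Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $M$ be a compact $n$-dimensional Riemannian manifold with boundary.
Y. Li proved that the supremum of
$$\int_M\Big(e^{\alpha_n|u|^\frac{n}{n-1}}
-\lambda\sum_{k=1}^m\frac{(\alpha_n|u|^\frac{n}{n-1})^k}{k!}\Big)dV$$
over $u\in H^{1,n}_0(M)$ with $\int_M|\nabla u|^ndV=1$ is attained for all
$\lambda$ in an interval $[0,\lambda_0)$ with $\lambda_0>1$. We derive this
theorem from H\"older's inequality and the isoperimetric inequality. The proof
uses no blow-up analysis, no Green function and no explicit bubble, and the
concentration level is never computed.

\medskip\noindent{\bf Keywords:} Moser-Trudinger inequality, extremal function,
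level sets.

\medskip\noindent{\bf MR Subject Classification:} 58J05, 46E35
\end{abstract}

\section{Introduction:}
Let $n\geq2$, $p=\frac{n}{n-1}$ and $\alpha_n=n\omega_{n-1}^{1/(n-1)}$, where
$\omega_{n-1}$ is the area of the unit sphere of $\mathbb{R}^n$. On a bounded
domain $\Omega\subset\mathbb{R}^n$, the limiting case of the Sobolev embedding
is the Moser-Trudinger inequality (\cite{Mo}):
$$\sup_{u\in H^{1,n}_0(\Omega),\ \|\nabla u\|_{L^n}=1}
\int_\Omega e^{\alpha_n|u|^p}dx<+\infty.$$
Although the functional is not weakly continuous, this supremum is a maximum.
This is due to Carleson and Chang (\cite{CC}) for balls, to Flucher (\cite{Fl})
and Lin (\cite{Lin}) for domains, and to Y. Li (\cite{L1}) for compact manifolds.

de Figueiredo, do \'O and Ruf (\cite{FOR}) showed that on the ball an extremal
function survives the subtraction of $\lambda\alpha_n|u|^p$ when $\lambda<1$.
They conjectured that none survives the subtraction of a lower order term which
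is at least $\alpha_n|u|^p$. This was disproved by Y. Li in \cite{L2}.

To state his result, let $M$ be a compact $n$-dimensional Riemannian manifold
with boundary, of volume $|M|$. Every component of $M$ is understood to have a
boundary, since the supremum below is infinite otherwise. For an integer
$m\geq1$ put
$$\Phi_\lambda(s)=e^s-1-\lambda\sum_{k=1}^m\frac{s^k}{k!},\qquad
I(M,\lambda,m)=|M|+\sup_{u\in H^{1,n}_0(M),\ \|\nabla u\|_{L^n}=1}
\int_M\Phi_\lambda(\alpha_n|u|^p)dV.$$
Li's theorem says that $I(M,\lambda,m)$ is attained for $\lambda$ up to, and
slightly beyond, $1$.

The proof in \cite{L2} has two parts. The blow-up analysis of \cite{L1} gives
the value of $I(M,\lambda,m)$ in case it is not attained, in terms of the
regular part of the $n$-Laplace Green function. An explicit bubble glued to the
Green function then exceeds this value. The later arguments known to us also
pass through an explicit concentration level. The note \cite{L3} shortens the
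upper bound of \cite{L1} by combining blow-up with the Carleson-Chang estimate.
In \cite{CNR}, functions are transplanted from the ball along the Green
function. Thizy (\cite{Th}) treats general perturbations on planar domains by a
finer blow-up analysis. For the unperturbed functional, J. Li and Sun
(\cite{LS}) recently gave a proof by duality on balls, and de Oliveira
(\cite{Ol}) gave polygonal test functions on the disk.

Here we show instead that a function which concentrates can be turned into a
better one, whatever the concentration level may be. We do this first on the
half-line. Let $\mathcal K$ be the set of nondecreasing, locally absolutely
continuous functions $f$ on $[0,\infty)$ with $f(0)=0$ and
$\int_0^\infty(f')^ndt\leq1$, and let
$$\ell(R)=\sup_{f\in\mathcal K}\int_R^\infty e^{f(t)^p-t}dt,\qquad
\ell=\lim_{R\rightarrow\infty}\ell(R).$$

\medskip\noindent{\bf Theorem 1.1:} {\it We have $1\leq\ell\leq\ell(0)<+\infty$.
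For any $B\geq0$ and $\delta>0$ there is $\phi\in\mathcal K$ such that
$$\int_0^\infty\Phi_1(\phi(t)^p)\frac{e^{-t}}{(1+Be^{-\delta t})^2}\,dt>\ell.$$}

The function $\phi$ is a translated and renormalized piece of an almost optimal
function for $\ell(R)$. Next we carry $\phi$ to $M$ along the level sets of an
arbitrary function $u$. The result is that the large values of $u$ never account
for more than a fixed fraction of the supremum.

\medskip\noindent{\bf Theorem 1.2:} {\it $I(M,0,m)$ is finite, and there are
$R>0$ and $\kappa\in(0,1)$ such that every $u\in H^{1,n}_0(M)$ with
$\|\nabla u\|_{L^n}\leq1$ satisfies
$$\int_{\{\alpha_n|u|^p>R\}}e^{\alpha_n|u|^p}dV\leq\kappa\,\big(I(M,1,m)-|M|\big).$$}

Thus a maximizing sequence cannot tend weakly to zero, and we recover Li's
theorem in full.

\medskip\noindent{\bf Main Theorem:} {\it For every such $M$ and every $m\geq1$
there exists $\lambda_0>1$ such that $I(M,\lambda,m)$ is attained whenever
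$0\leq\lambda<\lambda_0$.}

\medskip
Beyond real variable theory, we use only Sard's theorem, the coarea formula, the
Sobolev and Rellich theorems on $M$, and the Euclidean isoperimetric inequality
in the form
$$\alpha_n^{1/p}\|\zeta\|_{L^p(\mathbb{R}^n)}\leq\int_{\mathbb{R}^n}|D\zeta|
\qquad\mbox{for compactly supported }\zeta\in BV(\mathbb{R}^n).\eqno(1.1)$$
The Moser-Trudinger inequality itself is obtained along the way. Unlike
\cite{L2}, we get no formula for the concentration level; the Main Theorem does
not need one.

Several ingredients are borrowed. Splitting the energy of $f$ at a point goes
back to \cite{Mo} and \cite{CC}, and Lemma 2.1 ii) with its consequence (2.2) is
a version of Adams' proof of Moser's lemma (\cite{Ad}). The idea that the first
Taylor term of $\Phi_1$ outweighs all errors is from \cite{L2}. Lemma 3.1 is a
standard localization (compare \cite{BM}). The change of variable in Lemma 3.2
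is Maz'ya's (\cite[Chapter 2]{Ma}), and the differential inequality there is the
one applied to the Green function in \cite{Fl}, \cite{Lin} and \cite{L2}. The
compactness step in Section 4 is Lions' lemma (\cite{Lio}), proved by truncation
as in \cite{LLZ}. What we have not found elsewhere is the translation argument
for Theorem 1.1 and the comparison at a single level $R$ which gives Theorem 1.2.

\section{The proof of Theorem 1.1}
For $f\in\mathcal K$ set $D_f(t)=t-f(t)^p$. By H\"older's inequality
$f(t+s)-f(t)\leq s^{1/p}$, and in particular $D_f\geq0$. Let $A=n2^{n+2}$.

\medskip\noindent{\bf Lemma 2.1} {\it Let $f\in\mathcal K$ and $t\geq0$.

i) There is $\phi\in\mathcal K$ with $D_\phi(s)\leq D_f(t+s)$ for all $s\geq0$.

ii) $\min\{t,s\}\leq A\max\{D_f(t),D_f(t+s)\}$ for all $s\geq0$.}

\medskip\noindent{\bf Proof:} Let $d=\int_t^\infty(f')^n$ and
$\phi(s)=d^{-1/n}(f(t+s)-f(t))$, with $\phi=0$ if $d=0$. Then
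$\phi\in\mathcal K$, and H\"older's inequality on $[0,t]$ gives
$$f(t)\leq t^{1/p}(1-d)^{1/n},\qquad
f(t+s)\leq t^{1/p}(1-d)^{1/n}+\phi(s)d^{1/n}.\eqno(2.1)$$
H\"older's inequality for a sum of two terms now yields
$f(t+s)^p\leq t+\phi(s)^p$, which is i).

For ii) we may assume $t,s>0$. Since
$\phi(s)d^{1/n}\leq(s/2)^{1/p}(2^{n-1}d)^{1/n}$ and $\frac pn=\frac1{n-1}\leq1$,
the same two-term inequality gives $f(t+s)^p\leq(t+s/2)(1+2^{n-1}d)$. From this
and the first part of (2.1),
$$D_f(t+s)\geq\frac s2-2^{n-1}d\,(t+s),\qquad
D_f(t)\geq t\big(1-(1-d)^\frac1{n-1}\big)\geq\frac{td}{n-1}.$$
If $2^{n+1}d\,(t+s)\leq s$, then $D_f(t+s)\geq s/4$. Otherwise
$D_f(t)\geq\frac{ts}{n2^{n+1}(t+s)}\geq\min\{t,s\}/A$.\hfill$\Box$

\medskip
By ii), the set $\{t>AL:D_f(t)\leq L\}$ has diameter at most $AL$, so
$|\{D_f\leq L\}|\leq2AL$. Hence
$\int_0^\infty e^{-D_f/2}dt=\frac12\int_0^\infty e^{-L/2}|\{D_f\leq L\}|\,dL\leq4A$,
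and therefore
$$\int_{\{D_f\geq L\}}e^{-D_f}dt\leq4Ae^{-L/2}\qquad\mbox{for all }L\geq0.\eqno(2.2)$$
In particular $\ell(0)\leq4A$. The function $R^{-1/n}\min\{t,R\}$ shows that
$\ell(R)\geq1$ for $R>0$. As $\ell(R)$ is nonincreasing, the first assertion of
Theorem 1.1 follows.

Now we construct $\phi$. Fix $L>0$ with $4Ae^{-L/2}<\frac12$, and let $T$ be
large. Below, $c$ and $C$ are positive constants independent of $T$. Since
$\ell(2T)\geq\ell$, we can choose $f\in\mathcal K$ with
$$\int_{2T}^\infty e^{-D_f}dt\geq\ell-e^{-T}\geq\frac12.$$
By (2.2) there is a point $a\geq2T$ with $D_f(a)\leq L$. For $T\leq t\leq a-T$,
Lemma 2.1 ii) with $s=a-t$ gives $D_f(t)\geq T/A$, because $T/A>L$. So by (2.2)
again,
$$\int_{a-T}^\infty e^{-D_f}dt\geq\int_{2T}^\infty e^{-D_f}dt-\int_T^{a-T}e^{-D_f}dt
\geq\ell-Ce^{-cT}.$$
We move the point $a$ back to $2T$. Lemma 2.1 i) with $t=a-2T$ provides
$\phi\in\mathcal K$ such that
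$$\int_T^\infty e^{\phi^p-t}dt\geq\ell-Ce^{-cT},\qquad\phi(2T)^p\geq2T-L.\eqno(2.3)$$

Since $\phi(t)^p\leq t$, we have
$\Phi_1(\phi^p)\geq e^{\phi^p}-\sum_{k=0}^mt^k/k!$. Thus the first part of (2.3)
gives
$$\int_T^\infty\Phi_1(\phi^p)\frac{e^{-t}}{(1+Be^{-\delta t})^2}\,dt
\geq\frac{\ell-Ce^{-cT}}{(1+Be^{-\delta T})^2}\geq\ell-Ce^{-cT}.\eqno(2.4)$$
The second part of (2.3) and the bound $\phi(t+s)-\phi(t)\leq s^{1/p}$ give
$$\phi(L+1)\geq(2T-L)^{1/p}-(2T-L-1)^{1/p}\geq cT^{-1/n}.$$
As $\phi$ is nondecreasing and $\Phi_1(s)\geq s^{m+1}/(m+1)!$, it follows that
$$\int_0^T\Phi_1(\phi^p)\frac{e^{-t}}{(1+Be^{-\delta t})^2}\,dt
\geq c\int_{L+1}^{L+2}\phi^{p(m+1)}dt\geq cT^{-\frac{m+1}{n-1}}.\eqno(2.5)$$
For large $T$ the sum of (2.4) and (2.5) exceeds $\ell$.\hfill$\Box$

\section{The proof of Theorem 1.2}
From now on we replace $u$ by $\alpha_n^{1/p}u$ and write
$$E(u)=\alpha_n^{1-n}\int_M|\nabla u|^ndV,\qquad
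J_\lambda(u)=\int_M\Phi_\lambda(|u|^p)dV,\qquad
S_\lambda=\sup_{u\in H^{1,n}_0(M),\ E(u)\leq1}J_\lambda(u).$$
Then $I(M,\lambda,m)=|M|+\sup_{E(u)=1}J_\lambda(u)$. For $\lambda\leq1$ the
function $\Phi_\lambda$ is increasing, so this equals $|M|+S_\lambda$, and
$S_\lambda>0$. We set $\delta=\frac1{2n}$, and $C$ now denotes constants
depending only on $M$.

\medskip\noindent{\bf Lemma 3.1} {\it Every smooth open set $\Omega$ with
closure in the interior of $M$ satisfies
$$\alpha_n|\Omega|\leq(1+C|\Omega|^\delta)\,|\partial\Omega|^p.$$}

\noindent{\bf Proof:} Regard $M$ as a domain in a closed manifold. For $r$ at
most some $r_0>0$, cover this manifold by balls of radius $r$ whose doubles have
bounded overlap. Take a partition of unity $\{\eta_j\}$ subordinate to the
doubles, with $\sum_j|\nabla\eta_j|\leq C/r$. In normal coordinates on each
doubled ball, the metric is Euclidean up to a factor $1+O(r)$. Applying (1.1) to
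each $\eta_j\chi_\Omega$ and summing, we get
$$(\alpha_n|\Omega|)^{1/p}\leq\sum_j\alpha_n^{1/p}\|\eta_j\chi_\Omega\|_{L^p}
\leq(1+Cr)\Big(|\partial\Omega|+\frac Cr|\Omega|\Big).$$
The Sobolev inequality $\|v\|_{L^p}\leq C\|\nabla v\|_{L^1}$ on $H^{1,1}_0(M)$
gives $|\Omega|\leq C|\Omega|^{1/n}|\partial\Omega|$. Now choose
$r=r_0(|\Omega|/|M|)^\delta$ and take $p$-th powers.\hfill$\Box$

\medskip
The next lemma attaches to each $u$ a function $h$ which does the work of the
Green function.

\medskip\noindent{\bf Lemma 3.2} {\it There is $B\geq0$, depending only on $M$,
with the following property. Let $u\geq0$ be smooth, with compact support in the
interior of $M$ and $0<E(u)\leq1$. Then $u=f(h)$ a.e., where $f\in\mathcal K$
and $h\geq0$ is a measurable function such that

i) $\phi(h)\in H^{1,n}_0(M)$ and $E(\phi(h))\leq1$ for every $\phi\in\mathcal K$;

ii) $\mu(t)=|\{h>t\}|$ satisfies $e^t\mu(t)\leq(1+Be^{-\delta s})\,e^s\mu(s)$
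for $0\leq s\leq t$.}

\medskip\noindent{\bf Proof:} Let $b=\max u$ and $W(y)=|\{u>y\}|$. By Sard's
theorem almost every $y\in(0,b)$ is a regular value of $u$. For such $y$ we have
$$Q(y):=\alpha_n^{1-n}\int_{\{u=y\}}|\nabla u|^{n-1}dS>0,\qquad
-W'(y)=\int_{\{u=y\}}\frac{dS}{|\nabla u|}.$$
H\"older's inequality gives $|\{u=y\}|^p\leq\alpha_nQ^\frac1{n-1}(-W')$, so by
Lemma 3.1
$$Q^{-\frac1{n-1}}\leq-(1+CW^\delta)\frac{W'}W
=-\Big(\log W+\frac C\delta W^\delta\Big)'.\eqno(3.1)$$
The function in the last bracket is finite and nonincreasing on $[0,b)$. Hence
$\tau(y)=\int_0^yQ^{-\frac1{n-1}}$ is finite for $y<b$. Since $\tau'>0$ a.e.,
the inverse function $f=\tau^{-1}$ is locally absolutely continuous. If
$\tau(b)<\infty$, we extend it by $f=b$ on $[\tau(b),\infty)$. Put $h=\tau(u)$,
so that $\mu(t)=W(f(t))$.

Integrating (3.1) from $f(s)$ to $f(t)$, we obtain
$$e^t\mu(t)\leq e^s\mu(s)\exp\big(C\mu(s)^\delta\big)\eqno(3.2)$$
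for $0\leq s\leq t<\tau(b)$. For $t\geq\tau(b)$ this is trivial, as $\mu(t)=0$.
The case $s=0$ shows that $\mu(t)\leq Ce^{-t}$. Thus $h$ is finite and $u=f(h)$
a.e. Inserting $\mu(s)\leq Ce^{-s}$ in the exponential in (3.2) proves ii).

Since $Q\,(\tau')^{n-1}=1$, the coarea formula gives
$\int_0^\infty(f')^ndt=\int_0^bQ\,dy=E(u)$, so $f\in\mathcal K$. In the same
way, for $\phi\in\mathcal K$ and $\psi=\phi\circ\tau$,
$$\int_0^b(\psi')^nQ\,dy=\int_0^b\phi'(\tau)^n\tau'\,dy\leq1.$$
The Lipschitz functions $\psi_j(y)=\int_0^y\min\{\psi',j\}$ increase to $\psi$,
and $E(\psi_j(u))=\int_0^b(\psi_j')^nQ\,dy\leq1$ by the coarea formula. Hence
$\psi_j(u)$ converges weakly in $H^{1,n}_0(M)$ to $\psi(u)=\phi(h)$, which
proves i).\hfill$\Box$

\medskip
We can now prove Theorem 1.2. If $u\neq0$ and $E(u)\leq1$, then $|u|$ is an
a.e. limit of functions as in Lemma 3.2. By Fatou's lemma it is enough to treat
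such functions, with constants independent of $u$. We use Lemma 3.2 ii) twice,
once on each side of a level $R\geq0$.

First, $u^p=f(h)^p\leq h$, and for $t\geq R$ we have
$\mu(t)\leq(1+Be^{-\delta R})e^R\mu(R)\,e^{-t}$. By Fubini's theorem,
$$\begin{array}{lll}
\displaystyle\int_{\{u^p>R\}}e^{u^p}dV&\leq&\displaystyle
\int_{\{h>R\}}e^{f(h)^p}dV\ =\ e^{f(R)^p}\mu(R)+\int_R^\infty(e^{f^p})'\mu\,dt\\[2.5ex]
&\leq&\displaystyle(1+Be^{-\delta R})\,e^R\mu(R)\int_R^\infty e^{f^p-t}dt\\[2.5ex]
&\leq&(1+Be^{-\delta R})\,\ell(R)\;e^R\mu(R).
\end{array}\eqno(3.3)$$
Taking $R=0$ we get the Moser-Trudinger inequality on $M$, that is,
$S_0<+\infty$.

Second, for $t\leq R$ we have $\mu(t)\geq e^R\mu(R)\,\nu(t)$, where
$\nu(t)=e^{-t}/(1+Be^{-\delta t})$. Let $\phi$ be given by Theorem 1.1 for our
$B$ and $\delta$. By Lemma 3.2 i),
$$S_1\geq J_1(\phi(h))=\int_0^\infty\big(\Phi_1(\phi^p)\big)'\mu\,dt
\geq K(R)\;e^R\mu(R),\eqno(3.4)$$
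where $K(R)=\int_0^R\big(\Phi_1(\phi^p)\big)'\nu\,dt$. Since $\delta\leq1$, we
have $-\nu'\geq e^{-t}(1+Be^{-\delta t})^{-2}$. So Fubini's theorem and Theorem
1.1 give
$$\lim_{R\rightarrow\infty}K(R)=\int_0^\infty\Phi_1(\phi^p)(-\nu')\,dt>\ell.$$
Therefore we can fix $R$, independent of $u$, so large that
$$\kappa:=\frac{(1+Be^{-\delta R})\,\ell(R)}{K(R)}<1.$$
Eliminating $e^R\mu(R)$ between (3.3) and (3.4), we conclude that
$$\int_{\{|u|^p>R\}}e^{|u|^p}dV\leq\kappa S_1\qquad\mbox{whenever }E(u)\leq1.\eqno(3.5)$$
This is Theorem 1.2.\hfill$\Box$

\section{The proof of the Main Theorem}
Let $\lambda_0=1+(1-\kappa)S_1/S_0$ and $0\leq\lambda<\lambda_0$. Since
$J_\lambda\geq J_1-(\lambda-1)^+J_0$, we have
$$S_\lambda\geq S_1-(\lambda-1)^+S_0>\kappa S_1>0.\eqno(4.1)$$
Take $u_k\geq0$ with $E(u_k)\leq1$ and $J_\lambda(u_k)\rightarrow S_\lambda$.
We may assume that $u_k\rightarrow u$ weakly in $H^{1,n}_0(M)$ and a.e. If
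$u=0$, then (3.5) and bounded convergence give
$$J_\lambda(u_k)\leq\int_{\{u_k^p\leq R\}}(e^{u_k^p}-1)dV+\kappa S_1
\rightarrow\kappa S_1,$$
contrary to (4.1). So $u\neq0$.

The functions $\min\{u_k,1\}$ converge weakly to $\min\{u,1\}\neq0$. Hence there
is $\theta\in(0,1)$ such that $v_k=(u_k-1)^+$ satisfies, for large $k$,
$$E(v_k)=E(u_k)-E(\min\{u_k,1\})\leq\theta.$$
Fix $1<\gamma<\theta^{-p/n}$. As $u_k\leq1+v_k$, we have
$\gamma u_k^p\leq(\theta^{-1/n}v_k)^p+C_{\gamma,\theta}$. Because $S_0<+\infty$,
the sequence $e^{u_k^p}$ is then bounded in $L^\gamma(M)$. Since
$|\Phi_\lambda(s)|\leq(1+\lambda)e^s$, Vitali's theorem gives
$J_\lambda(u)=S_\lambda$.

It remains to check that $E(u)=1$. If not, then $E(\sigma u)\leq1$ for some
$\sigma>1$. For $\lambda\leq1$ we get $J_\lambda(\sigma u)>S_\lambda$, since
$\Phi_\lambda$ is strictly increasing. For $\lambda>1$ the coefficient of $s^k$
in $\Phi_\lambda$ is negative when $1\leq k\leq m$ and positive when $k>m$. Thus
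$\Phi_\lambda(\sigma^ps)\geq\sigma^{pm}\Phi_\lambda(s)$, and
$J_\lambda(\sigma u)\geq\sigma^{pm}S_\lambda>S_\lambda$ by (4.1). Both cases
contradict the definition of $S_\lambda$. Hence $E(u)=1$, and
$\alpha_n^{-1/p}u$ attains $I(M,\lambda,m)$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{Ad} D. R. Adams, A sharp inequality of J. Moser for higher order
derivatives, Ann. of Math., {\bf 128}:385-398, 1988.
\bibitem{BM} P. B\'erard and D. Meyer, In\'egalit\'es isop\'erim\'etriques et
applications, Ann. Sci. \'Ecole Norm. Sup., {\bf 15}:513-541, 1982.
\bibitem{CC} L. Carleson and S.-Y. A. Chang, On the existence of an extremal
function for an inequality of J. Moser, Bull. Sci. Math., {\bf 110}:113-127, 1986.
\bibitem{CNR} G. Csat\'o, V. H. Nguyen and P. Roy, Extremals for the singular
Moser-Trudinger inequality via $n$-harmonic transplantation, arXiv:1801.03932.
\bibitem{FOR} D. G. de Figueiredo, J. M. do \'O and B. Ruf, On an inequality by
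N. Trudinger and J. Moser and related elliptic equations, Comm. Pure Appl.
Math., {\bf 55}:135-152, 2002.
\bibitem{Ol} J. F. de Oliveira, Extremals for Trudinger-Moser inequalities via
polygonal profiles, arXiv:2610.33439.
\bibitem{Fl} M. Flucher, Extremal functions for the Trudinger-Moser inequality
in 2 dimensions, Comment. Math. Helv., {\bf 67}:471-497, 1992.
\bibitem{LLZ} J. Li, G. Lu and M. Zhu, Concentration-compactness principle for
Trudinger-Moser inequalities on Heisenberg groups and existence of ground state
solutions, Calc. Var. Partial Differential Equations, {\bf 57}:84, 2018.
\bibitem{LS} J. Li and W. Sun, A dual variational principle for the
Moser-Trudinger inequality: existence, uniqueness and stability of extremals,
arXiv:2610.25375.
\bibitem{L1} Y. Li, Extremal functions for the Moser-Trudinger inequalities on
compact Riemannian manifolds, Sci. China Ser. A, {\bf 48}:618-648, 2005.
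\bibitem{L2} Y. Li, Remarks on the extremal functions for the Moser-Trudinger
inequality, Acta Math. Sin. (Engl. Ser.), {\bf 22}:545-550, 2006.
\bibitem{L3} Y. Li, A simplification of the proof of the existence of the
extremal function for the Moser-Trudinger inequality, arXiv:math/0506202.
\bibitem{Lin} K.-C. Lin, Extremal functions for Moser's inequality, Trans. Amer.
Math. Soc., {\bf 348}:2663-2671, 1996.
\bibitem{Lio} P.-L. Lions, The concentration-compactness principle in the
calculus of variations. The limit case, I, Rev. Mat. Iberoamericana,
{\bf 1}:145-201, 1985.
\bibitem{Ma} V. Maz'ya, Sobolev Spaces, 2nd edition, Springer, 2011.
\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana
Univ. Math. J., {\bf 20}:1077-1092, 1971.
\bibitem{Th} P.-D. Thizy, When does a perturbed Moser-Trudinger inequality admit
an extremal?, Anal. PDE, {\bf 13}:1371-1415, 2020.
\end{thebibliography}
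\end{document}
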